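\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Cc}{\mathbb{C}}

\begin{document}

\title{Regular foliations by curves on rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth rationally connected projective threefold and $\F$ a regular
foliation by curves on $X$. Touzet's conjecture predicts that the leaves of $\F$ are
the fibers of a $\Pp^1$-bundle. We prove this if the leaves are not Zariski dense, if
$X$ is covered by curves on which $K_\F$ has degree zero, or if $K_\F^3=0$ and
$K_\F^2\cdot K_X\le 0$. No positivity of $-K_X$ is assumed. The remaining case, in
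which $\F$ has Zariski dense leaves and is of adjoint general type, is not settled here.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety. A \textit{regular foliation} on $X$
is a subbundle $\F\subset T_X$ closed under the Lie bracket, and its canonical class
is $K_\F=-c_1(\F)$. A conjecture of Touzet, recorded in \cite{Dr}, says that a regular
foliation on a rationally connected $X$ is the relative tangent bundle of a smooth
morphism with rationally connected fibers. In rank one the bracket condition is
empty. The conjecture then says that every line subbundle of $T_X$ comes from a
\textit{$\Pp^1$-bundle}, by which we mean a smooth proper morphism with fibers $\Pp^1$.

\bigskip
\noindent
For surfaces the conjecture follows from Brunella's classification \cite{Br}. Druel
\cite{Dr} proved it in all dimensions when $-K_X$ is nef and big. Figueredo \cite{Fi}
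proved it for foliations of codimension one on threefolds with $-K_X$ nef. Foliations
with algebraic leaves were studied by Amerik and Campana \cite{AC}.

\bigskip
\noindent
We consider foliations of rank one on an arbitrary rationally connected threefold,
and put the assumptions on $\F$ instead of $X$.

\begin{theorem}
\label{main}
Let $X$ be a smooth rationally connected complex projective threefold and let
$\F\subset T_X$ be a line subbundle. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $K_\F^3=0$ and $K_\F^2\cdot K_X\le 0$;
\item[(b)] $\F$ has a nonconstant rational first integral;
\item[(c)] through a very general point of $X$ there is an irreducible curve $C$ with
$K_\F\cdot C=0$.
\end{enumerate}
Then $\F$ is the relative tangent bundle of a $\Pp^1$-bundle $X\to S$.
\end{theorem}

By \cite{Bon}, condition (b) fails exactly when the very general leaf is Zariski dense.
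Condition (a) holds when $K_\F$ is nef of numerical dimension at most one, and (c)
holds when $K_\F$ is semiample but not big.

The proof starts from Bott's vanishing theorem, which writes $\chi(\Oo_X)$ as an
intersection number having $K_\F$ as a factor. We contract the extremal rays on which
$K_\F$ vanishes and check that the threefold stays smooth and the foliation stays
regular. On the resulting model Miyaoka's inequality bounds this intersection number,
which gives (a). In a counterexample it also makes $K_X+tK_\F$ big for large $t$. The
level surfaces of a first integral then fall into two classes of Brunella's list, and
both are incompatible with $\pi_1(X)=1$. This gives (b), and (c) reduces to (b).

\bigskip
\noindent
\textbf{Remarks.} (i) Theorem \ref{main} falls short of the conjecture, even for
foliations by curves on threefolds. We do not treat foliations with Zariski dense
leaves for which $K_\F$ is big. We also do not treat those for which $K_\F^3=0$,
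$K_\F^2\cdot K_X>0$ and (c) fails. By Proposition \ref{big}, in both cases
$K_\F+\varepsilon K_X$ is big for small $\varepsilon>0$. Foliations with this property
are said to be of adjoint general type, cf. \cite{PS}.

(ii) The use of an inequality for $c_2$ to bound $\chi(\Oo_X)$ is modeled on
Miyaoka's work on minimal threefolds \cite{Mi2}. The minimal model program was
applied to Touzet's conjecture, in codimension one, in \cite{Fi}.

\bigskip
\noindent
Section 2 collects the results that we quote. In Section 3 we prove the inequality
for $\chi(\Oo_X)$. In Section 4 we study first integrals and finish the proof.

\section{Preliminaries and notation.}

\subsection{Flow boxes and invariant subvarieties.}

From now on a foliation is a line subbundle $\F\subset T_X$. We write $L=\F^\vee$, so
that $c_1(L)=K_\F$, and $N=T_X/\F$. We use additive notation for line bundles.

Every point has an analytic neighborhood $\Dd\times S$, called a \textit{flow box}, in
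which $\F$ is tangent to the disc $\Dd$. A closed subvariety is \textit{invariant} if
it is a union of leaves. In a flow box it is the product of $\Dd$ with a subvariety
of $S$. Hence components, intersections and singular loci of invariant subvarieties
are invariant. A nonempty invariant subvariety of dimension at most one is a disjoint
union of compact leaves.

Blowing up a compact leaf replaces $S$ by its blowup at a point, so $\F$ lifts to a
regular foliation. More generally, suppose that a variety and a divisor on it are
locally products with $\Dd$. A functorial log resolution \cite{Ko} is then locally a
product as well, and the foliation by discs lifts to a regular foliation on it.

We also recall that a smooth projective rationally connected variety is simply
connected.

\subsection{Rational curves and Chern classes.}

We use the following four results.

\medskip
\noindent
\textbf{(R1)} (Bott \cite{Bott}.) Every homogeneous polynomial in the Chern classes
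of $N$, of degree greater than the rank of $N$, vanishes in $H^\bullet(X,\Cc)$. Here
$c_i$ has degree $i$.

\medskip
\noindent
\textbf{(R2)} (Bogomolov and McQuillan \cite{BM}; see Theorems 1 and 2 in \cite{KST}.)
If $L\cdot C<0$ for some curve $C$, then all leaves are smooth rational curves. By
Reeb stability they are then the fibers of a $\Pp^1$-bundle.

\medskip
\noindent
\textbf{(R3)} (Miyaoka \cite{Mi1}; see also \cite{BM}.) Let $Y$ be a smooth projective
threefold, $H_1,H_2$ ample classes, $\gamma=H_1H_2$, and $M$ a nef divisor. Let
$\mathcal{G}\subset T_Y$ be the first term of the Harder-Narasimhan filtration with
respect to $\gamma$. If $c_1(\mathcal{G})\cdot\gamma>0$, then through a general point
of $Y$ there is a rational curve $C$ with
$$
M\cdot C\le 6\,\frac{M\cdot\gamma}{c_1(\mathcal{G})\cdot\gamma}.
$$

\medskip
\noindent
\textbf{(R4)} (Miyaoka, Theorem 6.1 in \cite{Mi2}.) Let $E$ be a vector bundle on a
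smooth projective threefold, with $c_1(E)$ nef. Assume that $c_1(Q)\cdot H_1H_2\ge0$
for every torsion free quotient $Q$ of $E$ and all ample $H_1,H_2$. Then
$c_2(E)\cdot H\ge 0$ for every nef $H$.

\subsection{Regular foliations on surfaces.}

By Brunella's classification \cite{Br}, a regular foliation on a smooth projective
surface $\Phi$ is of one of the following types.
\begin{enumerate}
\item It is a fibration.
\item It is everywhere transverse to the general fiber of a rational or elliptic
fibration. This includes the turbulent foliations.
\item It is a linear foliation on an abelian surface.
\item It is transversely hyperbolic with dense leaves. In particular, on the universal
cover of $\Phi$ it is defined by a submersion to $\Dd$.
\end{enumerate}

To describe the last type, let $n\ge2$ and let $\Lambda\subset Aut(\Dd)^n$ be a torsion
free irreducible lattice. Such a lattice is arithmetic by Margulis' theorem, so there
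are countably many of them up to conjugacy. The quotient $V=\Dd^n/\Lambda$ is
quasi-projective, and its Baily-Borel compactification $\overline V$ adds finitely
many points. The projection to the first factor defines an algebraic foliation
$\mathcal{H}$ of codimension one on $V$.

\medskip
\noindent
\textbf{(R5)} (Touzet \cite{To}, based on Corlette and Simpson \cite{CS}.) For a
foliation of type 4 there are a finite \'etale cover $\Phi'\to\Phi$, a variety $V$ as
above, and a morphism $\Psi:\Phi'\to V$ such that the foliation on $\Phi'$ is
$\Psi^*\mathcal{H}$. (One first obtains a map of orbifolds from $\Phi$ to a quotient of
the polydisc. The cover comes from passing to a torsion free subgroup of finite index.)

\medskip
\noindent
\textbf{(R6)} (Borel \cite{Bo}.) Let $D$ be a normal crossing divisor in a smooth
variety $Z$. Every morphism $Z\setminus D\to V$ extends to a morphism
$Z\to\overline V$.

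\medskip
\noindent
\textbf{(R7)} (Lyons and Sullivan \cite{LS}.) Every bounded holomorphic function on a
connected abelian Galois cover of a projective manifold, or of a smooth
quasi-projective curve, is constant.

\medskip
\noindent
The next lemma is well known.

\begin{lemma}
\label{nocurves}
A morphism from a smooth connected quasi-projective curve $C$ to $V$ which is tangent
to $\mathcal{H}$ is constant. In (R5) the image of $\Psi$ is a surface.
\end{lemma}
\textit{Proof.} Lift the morphism to a map from the universal cover of $C$ to
$\Dd^n$. Its first coordinate is constant, so the image of $\pi_1(C)$ in $\Lambda$
fixes a point of the first disc. An irreducible lattice projects injectively to the
first factor, and the stabilizer of a point in $Aut(\Dd)$ is abelian. Hence the lift
is defined on an abelian cover of $C$, and it is constant by (R7).

If the image of $\Psi$ had dimension at most one, the curves contracted by $\Psi$
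would be tangent to $\Psi^*\mathcal{H}$. But a foliation of type 4 has no compact
leaves. $\square$

\section{An inequality for the Euler characteristic.}

\subsection{Bott vanishing and Riemann-Roch.}

\begin{lemma}
\label{bott}
For a regular foliation by curves on a smooth projective threefold $Y$,
$$
24\,\chi(\Oo_Y)=-L\cdot\big(c_2(Y)+(K_Y-L)^2\big).
$$
\end{lemma}
\textit{Proof.} Put $D=c_1(N)=L-K_Y$. The sequence $0\to\F\to T_Y\to N\to0$ gives
$$
c_1(Y)=D-L,\qquad c_2(Y)=c_2(N)-L\cdot D.
$$
Since $N$ has rank two, (R1) gives $D\cdot c_2(N)=0$. Thus $D\cdot c_2(Y)=-L\cdot D^2$,
and by Riemann-Roch
$$
24\,\chi(\Oo_Y)=c_1(Y)\cdot c_2(Y)=-L\cdot D^2-L\cdot c_2(Y).\qquad\square
$$

\begin{proposition}
\label{inequality}
In the situation of Lemma \ref{bott}, assume that $L$ and $K_Y+4L$ are nef. Then
\begin{equation}
\label{chi}
24\,\chi(\Oo_Y)\le 22\,K_Y\cdot L^2+123\,L^3.
\end{equation}
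\end{proposition}
\textit{Proof.} We check that (R4) applies to $E=\Omega^1_Y\otimes L^{\otimes 6}$. The
class $c_1(E)=K_Y+18L$ is nef. Suppose that a torsion free quotient of $E$ has negative
degree with respect to $\gamma=H_1H_2$. Dualizing, we get a subsheaf of $T_Y$ of slope
greater than $6L\cdot\gamma$. So the sheaf $\mathcal{G}$ of (R3) satisfies
$$
c_1(\mathcal{G})\cdot\gamma>6L\cdot\gamma\ge 0.
$$
Apply (R3) with $M=L$. Through a general point there is a rational curve $C$ with
$L\cdot C<1$, hence with $L\cdot C=0$. A rational curve through a very general point
is free, so $K_Y\cdot C\le-2$. This contradicts the nefness of $K_Y+4L$.

Therefore $c_2(E)\cdot L\ge0$. We also have $(K_Y+4L)^2\cdot L\ge 0$. Expanded, these
two inequalities read
$$
-L\cdot c_2(Y)\le 12\,K_Y\cdot L^2+108\,L^3,\qquad
-L\cdot K_Y^2\le 8\,K_Y\cdot L^2+16\,L^3.
$$
By Lemma \ref{bott},
$$
24\,\chi(\Oo_Y)=-L\cdot c_2(Y)-L\cdot K_Y^2+2K_Y\cdot L^2-L^3,
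$$
and (\ref{chi}) follows. $\square$

\subsection{Extremal rays of degree zero.}

We use the cone and contraction theorems, see Theorem 3.7 in \cite{KM}, and Mori's
description of extremal contractions of smooth threefolds \cite{Mo}.

\begin{lemma}
\label{descent}
Let $\F$ be a regular foliation by curves on a smooth projective threefold $X$. Let
$\varphi:X\to Y$ be the contraction of a $K_X$-negative extremal ray $R$ with
$L\cdot R=0$. Then $Y$ is smooth of positive dimension, and it carries a regular
foliation by curves whose canonical bundle $L_Y$ satisfies $\varphi^*L_Y\simeq L$.
\end{lemma}
\textit{Proof.} By the contraction theorem $L=\varphi^*L_Y$ for a line bundle $L_Y$.
The inclusion $\F\subset T_X$ is a derivation $\Oo_X\to L$. Since
$\varphi_*\Oo_X=\Oo_Y$, its direct image is a derivation $\Oo_Y\to L_Y$.

Fix $y\in Y$ and trivialize $L_Y$ on a neighborhood $U$ of $y$. We obtain a nowhere
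vanishing vector field $\xi$ on $\varphi^{-1}(U)$ and a derivation $\xi_Y$ of $\Oo_U$.
We claim that $\xi_Y$ does not preserve the maximal ideal of $y$.

Suppose that it does. Then the flow of $\xi$ preserves the compact reduced fiber $Z$
over $y$. This flow lifts to $-K_X|_Z$, which is ample. Embed $Z$ by a multiple of this
bundle. The flow is then induced by a one-parameter group of projective transformations
preserving $Z$. The Zariski closure of that group is a connected commutative linear
algebraic group, so it has a fixed point on $Z$ by Borel's fixed point theorem. This
point is a zero of $\xi$, a contradiction.

The claim shows that $\dim Y>0$. The singular points of $Y$ are isolated: this follows
from normality if $\dim Y\le2$, and from \cite{Mo} if $\dim Y=3$. In characteristic
zero every derivation preserves the maximal ideal of an isolated singular point. Hence
$Y$ is smooth, and the claim says that $L_Y^\vee\to T_Y$ is a subbundle. $\square$

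\begin{lemma}
\label{low}
A smooth projective rational curve or surface $Y$ has no regular foliation by curves
with $L$ nef.
\end{lemma}
\textit{Proof.} On $\Pp^1$ we would have $L=K_Y$. For a surface the statement is
contained in \cite{Br}, and there is a short direct argument. Put $D=c_1(N)=L-K_Y$.
Then $c_2(Y)=-L\cdot D$, and $D^2=0$ by (R1). Hence
$$
K_Y^2=L^2+2c_2(Y)\ge 2c_2(Y).
$$
If $\rho$ is the Picard number, this reads $10-\rho\ge 4+2\rho$. So $Y$ is the plane or
a Hirzebruch surface, and $-K_Y$ is effective. But then
$c_2(Y)=L\cdot K_Y-L^2\le0$, which is false. $\square$

\bigskip
\noindent
\textbf{Definition.} We call $(X,\F)$ a \textit{nef pair} if $X$ is a smooth rationally
connected projective threefold and $\F$ is a regular foliation by curves with $L$ nef.

\bigskip
\noindent
By (R2), a foliation as in Theorem \ref{main} either comes from a $\Pp^1$-bundle or
forms a nef pair. The blowup of a nef pair along a compact leaf is a nef pair, because
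the new canonical bundle of the foliation is the pullback of $L$.

\begin{proposition}
\label{big}
For a nef pair, $L^3>0$ or $K_X\cdot L^2>0$. Moreover, $K_X+tL$ is big for all
sufficiently large $t$.
\end{proposition}
\textit{Proof.} Suppose that there is a $K_X$-negative extremal ray on which $L$
vanishes, and contract it. The target is rationally connected. By Lemmas
\ref{descent} and \ref{low} it is a threefold, and it forms a nef pair of smaller
Picard number.

After finitely many steps we get a birational morphism $\varphi:X\to Y$ to a nef pair,
with $L=\varphi^*L_Y$, such that $L_Y$ is positive on every $K_Y$-negative extremal
ray. Each such ray is spanned by a curve $C$ with $-K_Y\cdot C\le4$, and
$L_Y\cdot C\ge1$. By the cone theorem $K_Y+4L_Y$ is nef. Since $\chi(\Oo_Y)=1$,
Proposition \ref{inequality} and the projection formula give
$$
24\le 22\,K_Y\cdot L_Y^2+123\,L_Y^3=22\,K_X\cdot L^2+123\,L^3.
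$$
This proves the first assertion. Since $L^3\ge 0$, it follows that $(K_Y+tL_Y)^3>0$ for
large $t$, so the nef divisor $K_Y+tL_Y$ is big. Finally $K_X-\varphi^*K_Y$ is
effective, so $K_X+tL$ is big too. $\square$

\section{Proof of the main result.}

\subsection{Algebraic leaves.}

The argument below is a special case of the isotriviality phenomenon studied in
\cite{AC}.

\begin{lemma}
\label{algebraic}
For a nef pair, the compact leaves are contained in a countable union of proper
subvarieties.
\end{lemma}
\textit{Proof.} Otherwise, since the Hilbert scheme has countably many components, some
algebraic family of compact leaves is dense in $X$. Distinct leaves are disjoint, so
the general leaf $C$ is a fiber of a rational map to a surface. It has trivial holonomy
and trivial normal bundle. If $g$ is its genus, then $K_X\cdot C=L\cdot C=2g-2$.
A big divisor is positive on a covering family of curves, so $g\ge2$ by Proposition
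\ref{big}.

On a compact K\"ahler manifold, if one leaf of a regular foliation is compact with
finite holonomy, then so are all leaves \cite{Pe}. Hence the source map $G\to X$ of
the holonomy groupoid is a proper holomorphic submersion. Its fiber over $x$ is the
holonomy cover of the leaf through $x$, a curve of genus $g$. As $X$ is simply
connected, this family defines a holomorphic map from $X$ to Teichm\"uller space. The
latter is a bounded domain, so the map is constant and $G\simeq X\times C$.

The unit section of $G$ now gives a morphism $u:X\to C$. Over a general leaf $C'$ the
family $G$ is $C'\times C'$, and the unit section is the diagonal. Two trivializations
of this family differ by a constant automorphism, since $Aut(C)$ is finite. So $u$ maps
$C'$ isomorphically onto $C$. This is impossible for a rationally connected $X$.
$\square$

\subsection{First integrals.}

\begin{proposition}
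\label{integral}
A nef pair has no nonconstant rational first integral.
\end{proposition}
\textit{Proof.} Suppose that there is one.

\bigskip
\noindent
\textit{Step 1.} In a flow box the first integral is a meromorphic function on the
transversal $S$. Its indeterminacy is therefore resolved by finitely many blowups of
compact leaves. After these blowups and a Stein factorization, we have a nef pair with
a morphism $f:X\to\Pp^1$ whose fibers are connected and invariant. The base is $\Pp^1$
because $X$ is rationally connected.

Let $\Phi$ be a very general fiber. The foliation on $\Phi$ is regular, and
$K_\Phi+tL|_\Phi$ is big for large $t$ by Proposition \ref{big}. We go through the list
of Section 2.3. Type 1 is excluded by Lemma \ref{algebraic}. In type 2, let $C$ be a
general fiber of the rational or elliptic fibration. By transversality $\F|_C$ is the
normal bundle of $C$, so $L\cdot C=0$. Also $K_\Phi\cdot C\le0$, which contradicts
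bigness. In type 3 both $K_\Phi$ and $L|_\Phi$ are trivial. Hence the foliation on
$\Phi$ is of type 4.

\bigskip
\noindent
\textit{Step 2.} We put the maps of (R5) in a family. Choose a countable algebraically
closed field $k\subset\Cc$ over which $X$, $f$, $\F$ and all the pairs
$(V,\mathcal{H})$ are defined. We may assume that $\Phi=f^{-1}(s)$ with $s$
transcendental over $k$. There is a $k$-isomorphism from $\Cc$ to an algebraic closure
of $\Cc(\Pp^1)$ which sends $s$ to the coordinate function. It identifies $\Phi$ with
the geometric generic fiber of $f$. Thus the cover and the morphism of (R5) exist for
the generic fiber of $f$ over a finite extension of $\Cc(\Pp^1)$.

Spreading out, we obtain a nonempty open set $U\subset\Pp^1$ over which $f$ is smooth,
a connected finite \'etale cover $X'_U\to f^{-1}(U)$, and a morphism $\Psi:X'_U\to V$.
The differential of $\Psi$ maps the lift of $\F$ into $\mathcal{H}$. By Lemma
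\ref{nocurves}, $\Psi$ is generically finite on each component of a general fiber over
$U$.

Let $\widetilde X$ be the normalization of $X$ in $X'_U$. The complement of $f^{-1}(U)$
is invariant. So over a flow box the cover is pulled back from an open subset of $S$,
and $\widetilde X$ is locally the product of $\Dd$ with a normal surface. Let $X'$ be a
functorial log resolution of $\widetilde X$ and of the complement of $X'_U$. By Section
2.1, $\F$ lifts to a regular foliation $\F'$ on $X'$.

Let $f':X'\to B$ be the Stein factorization of $X'\to\Pp^1$. Its fibers are invariant
and have simple normal crossing support. By (R6), $\Psi$ extends to a morphism
$X'\to\overline V$. Let $A$ be the pullback to $X'$ of an ample class on $\overline V$.
Then $A$ is nef, and
\begin{equation}
\label{positive}
A^2\cdot f'^*(b)>0\qquad\textrm{for all } b\in B,
\end{equation}
since this number does not depend on $b$ and is positive for general $b$.

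\bigskip
\noindent
\textit{Step 3.} We show that $\F'$ has no compact leaf. First let $C$ be any compact
leaf. By continuity, $d\Psi$ maps $\F'$ into $\mathcal{H}$ on all of $\Psi^{-1}(V)$. If
$C$ meets $\Psi^{-1}(V)$, it is contracted by Lemma \ref{nocurves}. Otherwise it maps
to the finite set $\overline V\setminus V$. In both cases $A\cdot C=0$.

Now suppose that a fiber $f'^*(b)=\sum m_iS_i$ contains a compact leaf. Then every
$S_i$ contains one, say $C_i$. This is clear if the fiber is irreducible. If it is
reducible, then $S_i$ meets another component, and the intersection consists of compact
leaves.

The normal bundle of the leaf $C_i$ in the smooth surface $S_i$ carries the Bott
connection, so $C_i^2=0$ on $S_i$. Since $A\cdot C_i=0$, the Hodge index theorem rules
out $A^2\cdot S_i>0$. Hence $A^2\cdot S_i=0$ for all $i$, contrary to (\ref{positive}).
Every leaf lies in a fiber, so the assertion follows.

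\bigskip
\noindent
\textit{Step 4.} By Step 3 all fibers of $f'$ are irreducible. So the resolution
$X'\to\widetilde X$, which is an isomorphism over $U$, contracts no divisor. The
preimage in $X'$ of a compact leaf of $\F$ would then be an invariant curve. Therefore
$\F$ has no compact leaf either.

The singular locus of a reduced fiber of $f$ is invariant and has dimension at most
one, so it is empty. Thus every fiber of $f$ is a multiple of a smooth connected
surface. Let $\mathcal{B}$ be the orbifold obtained by marking the points of $\Pp^1$
with these multiplicities. Then $X\to\mathcal{B}$ is a proper submersion of orbifolds,
and we have an exact sequence
$$
\pi_2(\mathcal{B})\to\pi_1(\Phi)\to\pi_1(X)=1.
$$
So $\pi_1(\Phi)$ is abelian. But the foliation on $\Phi$ is of type 4, so the universal
cover of $\Phi$ has a nonconstant holomorphic map to $\Dd$. This contradicts (R7).
$\square$

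\subsection{Curves of degree zero and end of proof.}

\begin{lemma}
\label{nefdim}
For a nef pair, $L\cdot C>0$ for every irreducible curve $C$ through a very general
point.
\end{lemma}
\textit{Proof.} By \cite{Red}, the nef line bundle $L$ has a \textit{nef reduction}
$\psi:X\dashrightarrow Y$. This is a dominant rational map with connected fibers which
is a proper morphism over a dense open subset of $Y$. The bundle $L$ is numerically
trivial on the general fiber, and it is positive on every curve through a very general
point which is not contracted by $\psi$. Moreover, $\dim Y$ is at least the numerical
dimension of $L$.

We must show that $\dim Y=3$. By Proposition \ref{big} the class $L^2$ is not
numerically trivial, so the only other possibility is $\dim Y=2$. Suppose that this
holds, and let $\Gamma$ be a general fiber. It is a smooth curve with trivial normal
bundle and $L\cdot\Gamma=0$. Since $K_X+tL$ is big, $K_X\cdot\Gamma>0$. So $\Gamma$ has
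genus $g\ge2$.

The bundle $\F|_\Gamma$ has degree zero, so it is not $T_\Gamma$. Hence it has a
nonzero map to the trivial normal bundle, and it is therefore trivial. After shrinking
$Y$, we may assume that $\psi$ is smooth and proper over $Y$ and that $\F$ is the
pullback of a line bundle on $Y$. A local generator of that line bundle gives a vector
field tangent to $\F$ on a neighborhood of a whole fiber. Its local flow maps fibers
isomorphically onto fibers. So the classifying map from $\psi^{-1}(Y)$ to the coarse
moduli space $M_g$ is constant along the leaves. By Proposition \ref{integral} it is
constant.

There is then a finite \'etale Galois cover $Y'\to Y$, with group $G$ acting on
$\Gamma$, such that
$$
\psi^{-1}(Y)\simeq(\Gamma\times Y')/G.
$$
The vector fields above lift to $\Gamma\times Y'$. Their components along $\Gamma$
vanish, because $H^0(\Gamma,T_\Gamma)=0$. Hence the projection to the curve $\Gamma/G$
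is constant along the leaves. This again contradicts Proposition \ref{integral}.
$\square$

\bigskip
\noindent
\textbf{End of proof of Theorem \ref{main}.} Suppose that $\F$ is not the relative
tangent bundle of a $\Pp^1$-bundle. By (R2), $(X,\F)$ is a nef pair. Then condition (a)
fails by Proposition \ref{big}, condition (b) fails by Proposition \ref{integral}, and
condition (c) fails by Lemma \ref{nefdim}. $\square$

\end{document}
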